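\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\Var{\mathrm{Var}}
\def\Nov{\mathrm{Nov}}
\def\Zinb{\mathrm{Zinb}}

\begin{document}

\title{On Non-Special Algebras in the Derived Zinbiel Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17A36; 17A30}

\begin{abstract}
A derivation $d$ of a Zinbiel algebra gives rise to the operations $u\prec v=ud(v)$ and $u\succ v=d(u)v$, and the algebras so obtained generate the derived Zinbiel variety. Kolesnikov, Mashurov and Sartayev proved, in characteristic different from $2$ and $3$, that some algebra of this variety has no embedding into a Zinbiel algebra with a derivation. We give a short proof which needs no matrix computation and works over every field. We also show that a one-dimensional pre-Novikov algebra already fails to embed. This algebra belongs to the derived Zinbiel variety exactly when the characteristic is zero.
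\end{abstract}

\maketitle

\section{Introduction}

A \emph{Zinbiel algebra} \cite{Loday} is a linear space over a field $\Bbbk$ with a bilinear product such that
\begin{equation}\label{eq:Zinb}
(uv)w=u(v*w),\qquad\text{where}\quad v*w=vw+wv.
\end{equation}
The right-hand side is symmetric in $v$ and $w$, so the product is right commutative:
\begin{equation}\label{eq:RCom}
(uv)w=(uw)v.
\end{equation}

Let $A$ be an algebra with a derivation $d\colon u\mapsto u'$. Its \emph{derived algebra} $A^{(d)}$ is the space $A$ with the operations
\[
u\prec v=uv',\qquad u\succ v=u'v.
\]
As $A$ ranges over a variety $\Var$, these algebras generate the \emph{derived variety} $D\Var$ \cite{KSO}. An algebra with operations $\prec$, $\succ$ is called \emph{special} (relative to $\Var$) if it embeds into $A^{(d)}$ for some $A\in\Var$ and some~$d$.

For associative commutative algebras this construction goes back to \cite{GD}. It produces Novikov algebras, all of which are special \cite{BCZ,DL}. The derived varieties of Lie algebras \cite{KSO} and of associative algebras \cite{SK} also consist of special algebras. More generally, this is true whenever the Manin white product of the operads $\Nov$ and $\Var$ equals their Hadamard product \cite[Theorem~3.5]{KMS}. The operads with this property were recently characterized in~\cite{KS}.

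The first negative result is due to Kolesnikov, Mashurov and Sartayev \cite[Theorem~4.5]{KMS}: for the variety $\Zinb$ of Zinbiel algebras, $D\Zinb$ contains a non-special algebra if $\operatorname{char}\Bbbk\ne2,3$. They impose the relation $b\prec b=0$ on a free algebra and find an element which vanishes in every differential Zinbiel envelope. To show that it is nonzero in the quotient itself, they expand sixteen products in the free Zinbiel algebra and compare the rank of a $16\times16$ matrix with that of an augmented matrix. We know of no other proof in the literature.

In this paper, we prove the same statement over an arbitrary field (Theorem~\ref{thm:main}). The general scheme is that of \cite{KMS}. It originates in Cohn's work on Jordan algebras \cite{Cohn} and was applied to Tortkara algebras in~\cite{DIM}. What is new is the choice of relations, which lets us decide the question of ideal membership from the words beginning with a single letter~$a''$. Only one type of product contributes such words, and the rank computation disappears. The proof occupies Section~\ref{sec:main}, and the only result it quotes is the standard basis of the free Zinbiel algebra.

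Section~\ref{sec:one} is independent of that proof. It deals with the pre-Novikov algebras of \cite{HBG} and shows in a few lines that one of them, of dimension one, is not special. In characteristic zero this gives a second proof of the theorem, with an example of the least possible dimension.

\section{Free differential Zinbiel algebras}\label{sec:free}

By \cite{Loday}, the free Zinbiel algebra on a set of letters has a linear basis formed by the \emph{words}
\[
t_1(t_2(\cdots(t_{n-1}t_n)\cdots)),\qquad n\ge1,
\]
where $t_1,\dots,t_n$ are arbitrary letters. In particular, left multiplication by a letter is injective.

Given a set $X$, let $F$ be the free Zinbiel algebra on the letters $x,x',x'',\dots$, $x\in X$, with the derivation $d$ that adds a prime to a letter. Denote by $F_t$ the span of the words beginning with a letter~$t$. Then
\begin{equation}\label{eq:first}
F=\bigoplus_t F_t,\qquad F_tF\subseteq F_t,
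\end{equation}
where the inclusion holds because $(tv)w=t(v*w)$.

Let $S\langle X\rangle$ be the subalgebra of $F^{(d)}$ generated by $X$. This algebra and all its homomorphic images belong to $D\Zinb$ by definition. Thus we will not need to know the defining identities of $D\Zinb$.

\section{A quasi-identity and a non-special derived algebra}\label{sec:main}

For elements $a,b,c,x,y$ of an algebra with operations $\prec$, $\succ$, put $z=x+y$ and $u=z\succ b+b\prec z$, and define
\begin{equation}\label{eq:fgh}
\begin{gathered}
f=x\succ c+c\prec z,\qquad g=y\succ b+b\prec z,\\
h=(a\succ u)\succ c-(a\succ c)\prec u.
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem:quasi}
In a Zinbiel algebra with a derivation,
\begin{equation}\label{eq:key}
h=a''(fb+gc).
\end{equation}
Hence, in a special algebra $f=g=0$ implies $h=0$.
\end{Lemma}

\begin{proof}
We have $u=z'*b$. By \eqref{eq:RCom} and \eqref{eq:Zinb},
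\[
h=(a''u)c+(a'u')c-(a'c)u'=a''(u*c).
\]
The same identities give
\begin{align*}
fb+gc&=(x'c)b+(y'b)c+(bz')c+(cz')b\\
&=(z'b)c+(bz')c+c(z'*b)=uc+cu=u*c.\qedhere
\end{align*}
\end{proof}

\begin{Theorem}\label{thm:main}
Over every field, the variety $D\Zinb$ contains an algebra that has no embedding into a Zinbiel algebra with a derivation.
\end{Theorem}

\begin{proof}
Take $X=\{a,b,c,x,y\}$, define $f,g,h\in S\langle X\rangle$ by \eqref{eq:fgh}, and let $I$ be the ideal of $S\langle X\rangle$ generated by $f$ and $g$. By Lemma~\ref{lem:quasi}, the $D\Zinb$-algebra $S\langle X\rangle/I$ is not special provided that $h\notin I$.

Suppose $h\in I$. The ideal $I$ is spanned by the products, relative to $\prec$ and $\succ$, in which one factor is $f$ or $g$ and the others lie in $X$. Grade $F$ by the degrees in $a$, in $b$, in $c$, and in $x,y$ together, ignoring primes. Then $f$, $g$, $h$ have degrees $(0,0,1,1)$, $(0,1,0,1)$, $(1,1,1,1)$. Therefore, $h$ is a linear combination of products of three factors $a,r,s$, in some order and with some bracketing, where $\{r,s\}=\{f,b\}$ or $\{r,s\}=\{g,c\}$.

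Project this linear combination onto $F_{a''}$. By \eqref{eq:first}, a product can contribute only if $a$ is its leftmost factor and is differentiated by both operations. Such a product has the form
\[
(a\succ r)\succ s=a''(r*s)+a'(r'*s),
\]
and its projection is $a''(r*s)$. Using \eqref{eq:key} and cancelling $a''$, we get
\begin{equation}\label{eq:contr}
fb+gc=\alpha(fb+bf)+\beta(gc+cg)
\end{equation}
for some $\alpha,\beta\in\Bbbk$. But the four elements
\[
fb=x'(b*c)+c(z'*b),\qquad gc=y'(b*c)+b(z'*c),\qquad bf,\qquad cg
\]
are linearly independent. Indeed, only the first has a nonzero component in $F_{x'}$, only the second has one in $F_{y'}$, and the last two are nonzero elements of $F_b$ and $F_c$. So \eqref{eq:contr} forces both $\alpha=1$ and $\alpha=0$, a contradiction.
\end{proof}

\begin{Remark}
The ideal $I$ is graded and $h$ has total degree four. Hence, we may also factor out all products of five or more generators, which makes the example finite-dimensional and nilpotent.
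\end{Remark}

\begin{Remark}
If $\operatorname{char}\Bbbk\ne2$, then two generators and one relation suffice, as in \cite{KMS}. Take $X=\{a,b\}$ and $c=x=y=b$, so that
\[
f=g=b\succ b+2\,b\prec b,\qquad h=2a''(fb).
\]
If $h$ were in the ideal generated by $f$, the grading by the degrees in $a$ and $b$ and the same projection would give $2fb=\alpha(fb+bf)$. This is impossible, since $fb$ has the nonzero component $2b'(bb)$ in $F_{b'}$, while $0\ne bf\in F_b$.
\end{Remark}

\section{Idempotents and a one-dimensional pre-Novikov algebra}\label{sec:one}

Write $v\circ w=v\prec w+w\succ v$. A \emph{pre-Novikov algebra} is a space with bilinear operations $\prec$, $\succ$ such that
\begin{equation}\label{eq:preNov}
\begin{aligned}
(u\prec v)\prec w&=(u\prec w)\prec v,\\
u\succ(v\circ w)&=(u\succ v)\prec w,\\
(u\prec v)\succ w-u\prec(w\circ v)&=(u\succ w)\prec v-(u\prec w)\prec v,\\
(u\succ v)\succ w-u\succ(w\circ v)&=(u\succ w)\succ v-u\succ(v\circ w).
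\end{aligned}
\end{equation}
This is the definition of \cite{HBG} with $u\lhd v=u\prec v$ and $u\rhd v=v\succ u$. It is shown there that the derived algebras of Zinbiel algebras satisfy \eqref{eq:preNov}.

An associative commutative product $\prec$, together with the zero product $\succ$, is a known example of such a structure (see, e.g., \cite[Section~2]{XH}). Consider the smallest case,
\[
E=\Bbbk e,\qquad e\prec e=e,\qquad e\succ e=0.
\]
Here the identities \eqref{eq:preNov} read $e=e$, $0=0$, $-e=-e$, $0=0$.

\begin{Theorem}\label{thm:one}
If an element $e$ of a Zinbiel algebra with a derivation satisfies $ee'=e$ and $e'e=0$, then $e=0$. Hence, over every field the pre-Novikov algebra $E$ is non-special.
\end{Theorem}

\begin{proof}
Differentiate $e=ee'-e'e$ to obtain $e'=ee''-e''e$. Right multiplication by $e'$ fixes both terms:
\[
(ee'')e'=(ee')e''=ee'',\qquad (e''e)e'=e''(ee'+e'e)=e''e.
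\]
Thus $e'e'=e'$. Then $e'=(e'e')e'=2e'(e'e')=2e'$, so $e'=0$ and $e=ee'=0$.
\end{proof}

The last step is the familiar fact that Zinbiel algebras have no nonzero idempotents. In \cite[Section~4]{AK}, idempotents serve in a similar way as an obstruction to embedding commutative algebras into Zinbiel algebras relative to the product~$*$.

The identities \eqref{eq:preNov} alone do not tell us that $E\in D\Zinb$, since the derived variety of a quadratic operad may have independent identities of higher degree \cite{KS}. To settle this point, we use a construction from \cite{Aguiar}. Let $A$ be an associative commutative algebra with a \emph{Rota--Baxter operator}, that is, a linear map $\rho$ such that
\begin{equation}\label{eq:RB}
\rho(u)\rho(v)=\rho\bigl(\rho(u)v+u\rho(v)\bigr).
\end{equation}
By \eqref{eq:RB}, the product $u\cdot v=u\rho(v)$ satisfies \eqref{eq:Zinb}. A derivation $d$ of $A$ commuting with $\rho$ is also a derivation of this product, and the derived operations are
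\begin{equation}\label{eq:RBder}
u\prec v=u\,d(\rho(v)),\qquad u\succ v=d(u)\rho(v).
\end{equation}
If $d$ is invertible, one may take $\rho=d^{-1}$; this case is studied in~\cite{DMS}.

\begin{Proposition}\label{prop:member}
The algebra $E$ belongs to $D\Zinb$ if and only if $\operatorname{char}\Bbbk=0$.
\end{Proposition}

\begin{proof}
Suppose $\operatorname{char}\Bbbk=0$, and let $\varepsilon$ be an indeterminate. Let $A$ be the commutative algebra over $\Bbbk(\varepsilon)$ whose basis consists of the formal powers $t^{n+m\varepsilon}$ with $n,m\in\mathbb Z$, $m\ge1$. No exponent is zero, so $d=d/dt$ is invertible. For $\rho=d^{-1}$, formulas \eqref{eq:RBder} give
\[
t^{m\varepsilon}\prec t^{l\varepsilon}=t^{(m+l)\varepsilon},\qquad
t^{m\varepsilon}\succ t^{l\varepsilon}=\frac{m\varepsilon}{1+l\varepsilon}\,t^{(m+l)\varepsilon}.
\]
The elements $\varphi(\varepsilon)t^{m\varepsilon}$, where $m\ge1$ and $\varphi\in\Bbbk(\varepsilon)$ has no pole at $0$, therefore span a $\Bbbk$-subalgebra relative to $\prec$, $\succ$. The rule $\varphi(\varepsilon)t^{m\varepsilon}\mapsto\varphi(0)e$ is a homomorphism of this special algebra onto~$E$.

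Suppose $\operatorname{char}\Bbbk=p>0$. For an element $w$ of a Zinbiel algebra, put $w_1=w$ and $w_{n+1}=ww_n$. Then $w_nw=nw_{n+1}$ by induction, since $w_{n+1}w=w(w_nw+w_{n+1})$. Hence, $(uw_n)w=(n+1)uw_{n+1}$, and multiplying $u$ on the right by $w$ exactly $p$ times gives $p!\,uw_p=0$. Taking $w=v'$, we see that $D\Zinb$ satisfies the identity
\[
(\cdots((u\prec v)\prec v)\cdots)\prec v=0\qquad(p\text{ factors }v),
\]
which fails in $E$.
\end{proof}

In characteristic zero, Theorem~\ref{thm:one} and Proposition~\ref{prop:member} thus prove Theorem~\ref{thm:main} again. In positive characteristic, the last identity (which is not multilinear) shows that the variety generated by the derived algebras is strictly smaller than the class defined by \eqref{eq:preNov}. The example of Section~\ref{sec:main} lies in the smaller class.

It was deduced in \cite[Section~4]{KMS} that a Novikov algebra with a Rota--Baxter operator may have no commutative envelope compatible with the operator. The same deduction, applied to $E$, gives an explicit example over every field. Let $W$ be the span of $e=1$ and $q=t$ in $\Bbbk[t]$, with the Novikov product $u\diamond v=u\,dv/dt$:
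\[
e\diamond q=e,\qquad q\diamond q=q,\qquad e\diamond e=q\diamond e=0.
\]
Put $R(e)=q$ and $R(q)=0$. Then $R$ satisfies \eqref{eq:RB} relative to $\diamond$, since both sides equal $q$ for $u=v=e$ and vanish on the other pairs of basis elements.

\begin{Corollary}
There is no associative commutative algebra $A\supseteq W$ with a derivation $d$ and a Rota--Baxter operator $\rho$ such that $d\rho=\rho d$, $\rho|_W=R$, and $u\diamond v=u\,d(v)$ for all $u,v\in W$.
\end{Corollary}

\begin{proof}
In such an algebra, \eqref{eq:RBder} would give $e\prec e=e\diamond q=e$ and $e\succ e=q\diamond e=0$, contrary to Theorem~\ref{thm:one}.
\end{proof}

\end{document}
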